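\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}

\newcommand{\ddbar}{i\partial\overline{\partial}}
\newcommand{\dbar}{\overline{\partial}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\s}{\mathbf{s}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Mt}{\widetilde{M}}
\newcommand{\wt}{\widetilde{\omega}_\epsilon}
\newcommand{\hb}{\overline{\mathfrak{h}}}
\newcommand{\tb}{\overline{\mathfrak{t}}}

\title{A short proof of the blowup theorem for extremal K\"ahler metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Sz\'ekelyhidi's theorem that an extremal
K\"ahler manifold, blown up at a relatively stable configuration of
points, carries extremal metrics in classes where the exceptional
divisors are small. The Burns-Simanca metric is glued in with a fixed
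cutoff, and this approximate solution is never improved. The obstruction
is read off afterwards from a limit of the solutions. One argument
covers any number of points and all dimensions, including surfaces.
\end{abstract}
\maketitle

\section{Introduction}
Let $M$ be a compact complex manifold of dimension $m$ with an extremal
K\"ahler metric $\omega$ (Calabi~\cite{Cal82}), so that the Hamiltonian
vector field $X_\s$ of the scalar curvature $\s=\s(\omega)$ is a
holomorphic Killing field. Denote by $\mathfrak{g}$ the Lie algebra of
the group of Hamiltonian isometries, and by $\mu:M\to\mathfrak{g}^*$ the
moment map whose components have mean zero. The $L^2$ product of these
components identifies $\mathfrak{g}^*$ with $\mathfrak{g}$, and in this
way the values of $\mu$ become vector fields on $M$. Our aim is to give
a simpler proof of the following theorem of
Sz\'ekelyhidi~\cite[Theorem 1]{Sz12}.

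\begin{thm}\label{thm:main}
Let $p_1,\ldots,p_n\in M$ be distinct and let $a_1,\ldots,a_n>0$. Assume
that both $X_\s$ and $\sum_j a_j^{m-1}\mu(p_j)$ are zero at each of the
points $p_1,\ldots,p_n$. Let $\pi:\Mt\to M$ be the blowup of these
points, with exceptional divisors $E_j$. Then for all sufficiently small
$\epsilon>0$ the class
\[ \pi^*[\omega]-\epsilon^2\big(a_1[E_1]+\ldots+a_n[E_n]\big) \]
contains an extremal K\"ahler metric.
\end{thm}

If $m=1$ then $\Mt=M$ and it is enough to rescale $\omega$, so we assume
throughout that $m\geqslant2$.

The first results of this kind are due to
Arezzo-Pacard~\cite{AP06,AP09} and Arezzo-Pacard-Singer~\cite{APS11},
under additional hypotheses. The proof in \cite{Sz12} was streamlined by
Seyyedali-Sz\'ekelyhidi~\cite{SS20}, who treat centers of codimension
greater than two, and it was extended to weighted extremal metrics by
Hallam~\cite{Hal23}. For one point there are sharper theorems of
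Sz\'ekelyhidi~\cite{Sz15} and Dervan-Sektnan~\cite{DS21}, which we do
not recover. The latter authors avoid higher order approximations by
working on the family of all one point blowups and interpreting the
obstruction as a moment map on its base.
Boucksom-Jonsson-Trusiani~\cite{BJT24} have a variational proof, resting
on the estimates of Chen-Cheng, when the points are fixed by a maximal
torus of the whole linear automorphism group. This is the unobstructed
case $V=0$ below.

The closest proofs to ours are those of \cite{Sz12} and \cite{SS20}.
There one glues $\omega$ to the Burns-Simanca metric across an annulus
whose radius is a power of $\epsilon$, solves the extremal equation up
to a finite dimensional obstruction, and moves the points to remove the
obstruction. The obstruction has size $\epsilon^{2m-2}$. In order to see
it, one first improves the approximate solution using a Green's function
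of the Lichnerowicz operator, and then checks, region by region and for
a suitable radius, that the new error is smaller than
$\epsilon^{2m-2}$. Moreover the interval of weights $(4-2m,0)$ used in
the linear theory is empty when $m=2$. That case is excluded in
\cite{SS20}, and in \cite{Sz12} it needs a separate argument with an
inverse that is not uniformly bounded.

Our main observation is that the error does not have to be smaller than
the obstruction. It may be of the same order, provided that it is
measured in a norm which prevents concentration at the points. The
crudest gluing, with a cutoff independent of $\epsilon$, already
achieves this. We then solve the equation, divide by $\epsilon^{2m-2}$
and let $\epsilon\to0$. The limit is automatically a Green's function,
and pairing it with the kernel of the Lichnerowicz operator gives the
moment map. So there is no second approximate solution and no gluing
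radius to tune. There are two further simplifications. We put the weight
on $d\phi$ rather than on the potential $\phi$, and then the single
weight $\delta=\frac92-2m$ works for every $m\geqslant2$. Also, the
finite dimensional step reduces to Brouwer's theorem and the fact that a
function increases along its gradient flow, so the structure theory of
stabilizers used in \cite{Sz12} is not needed.

The plan of solving modulo an obstruction and then moving the points is
from \cite{Sz12}. Adding the Burns-Simanca potential to $\omega$, and
lifting functions simply by pullback, are from \cite{SS20}. The linear
estimate is proved by the rescaling argument of
\cite[Theorem 8.14]{Sz14} and \cite{SS20} (see also
Biquard-Rollin~\cite{BR15}), adapted to our norm. We prove all of these
steps here. Apart from the standard formulas recalled in
Section~\ref{sec:background}, we use only classical tools such as the
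Schauder estimates and the theorems of Hartogs and Brouwer.

Section~\ref{sec:deform} deals with the finite dimensional problem.
Section~\ref{sec:background} fixes notation and proves a Liouville
theorem for the Burns-Simanca metric. In Section~\ref{sec:main} we state
the gluing result and deduce Theorem~\ref{thm:main} from it, and the
gluing result is proved in Section~\ref{sec:gluing}.

\section{Deforming relatively stable configurations}\label{sec:deform}
A \emph{Killing potential} is a real function $f$ with
$J\nabla f\in\mathfrak{g}$; constants are allowed. Let $f_0$ be the mean
zero Killing potential of $\sum_j a_j^{m-1}\mu(p_j)$. By definition
\begin{equation}\label{eq:f0}
\int_M f_0h\,\omega^m=\sum_j a_j^{m-1}h(p_j)
\end{equation}
for all Killing potentials $h$ of mean zero.

The fields $J\nabla\s$ and $J\nabla f_0$ vanish at the $p_j$ by
hypothesis, and they commute because $\s$ is invariant under isometries.
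They therefore lie in the Lie algebra $\mathfrak{t}$ of some maximal
torus $T$ in the compact group of holomorphic isometries fixing every
$p_j$. A holomorphic Killing field with a zero is
Hamiltonian~\cite{LS94}, so $\mathfrak{t}\subset\mathfrak{g}$. Let $\tb$
be the space of Killing potentials of elements of $\mathfrak{t}$, and
$\hb$ the space of all $T$-invariant Killing potentials. We have
$1,\s,f_0\in\tb$ and an $L^2$-orthogonal decomposition
\[ \hb=\tb\oplus V. \]
Let $B\subset V$ be the closed unit ball. For $v\in V$ the vector field
$\nabla v$ is holomorphic and $T$-invariant, so its time one flow
$\Phi_v$ is a biholomorphism commuting with $T$.

\begin{prop}\label{prop:deform}
Suppose that $\Theta_\epsilon:B\to V^*$ are continuous maps which
converge uniformly, as $\epsilon\to0$, to the map $\Theta$ given by
\[ \langle\Theta(v),h\rangle=\sum_j a_j^{m-1}h(\Phi_v(p_j)). \]
Then $\Theta_\epsilon$ has a zero for all small $\epsilon$.
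\end{prop}
\begin{proof}
We can assume $V\neq0$. Let $v\in\partial B$. Then $\nabla v$ is nonzero
at some $p_j$, since otherwise $J\nabla v$, which commutes with $T$,
would lie in $\mathfrak{t}$ by maximality. As $v$ increases along its
gradient flow and is orthogonal to $1$ and $f_0$, Equation~\eqref{eq:f0}
gives
\[ \langle\Theta(v),v\rangle>\sum_j a_j^{m-1}v(p_j)=0. \]
By compactness $\langle\Theta_\epsilon(v),v\rangle>0$ on $\partial B$
for small $\epsilon$. Identify $V^*$ with $V$. If $\Theta_\epsilon$ had
no zero, then $-\Theta_\epsilon/|\Theta_\epsilon|:B\to\partial B$ would
have a fixed point by Brouwer's theorem, contradicting this inequality.
\end{proof}

The monotonicity used here is the convexity behind the Kempf-Ness
theorem~\cite{KN79}. A related degree argument on a sphere appears in
\cite[Section 2]{Sz15}.

\section{Background on extremal metrics}\label{sec:background}

\subsection{The Lichnerowicz operator}
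The following formulas can be found in \cite{LS94} or
\cite[Chapter 4]{Sz14}. For a K\"ahler metric $\Omega$ we use the
Laplacian $\Delta=g^{j\bar k}\partial_j\partial_{\bar k}$ and the scalar
curvature $\s(\Omega)=g^{j\bar k}R_{j\bar k}$. Then
\[ \s(\Omega+\ddbar\phi)=\s(\Omega)-L_\Omega\phi+Q_\Omega(\phi),
\qquad L_\Omega\phi=\Delta^2\phi+R^{j\bar k}\phi_{j\bar k}, \]
where $Q_\Omega$ vanishes to second order at $\phi=0$. With
$\mathcal{D}=\dbar\nabla^{1,0}$, the real part of the Lichnerowicz
operator $\mathcal{D}^*\mathcal{D}$ is
\[ \mathcal{L}_\Omega\phi=L_\Omega\phi
+\tfrac12\nabla\s(\Omega)\cdot\nabla\phi. \]
So for real functions $\phi,\psi$, one of which has compact support,
\begin{equation}\label{eq:parts}
\int\psi\,\mathcal{L}_\Omega\phi\;\Omega^m
=\mathrm{Re}\int\langle\mathcal{D}\psi,\mathcal{D}\phi\rangle\,\Omega^m.
\end{equation}
On a compact manifold $\mathcal{L}_\Omega$ is therefore symmetric, and
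its kernel consists of the Killing potentials. Finally, if $f$ is a
Killing potential for $\Omega$ and $\phi$ is invariant under
$J\nabla f$, then we have the local identity
\begin{equation}\label{eq:gradient}
\nabla_{\Omega+\ddbar\phi}\big(f+\tfrac12\nabla f\cdot\nabla\phi\big)
=\nabla f,
\end{equation}
where the unmarked gradients and the inner product are those of
$\Omega$.

\subsection{The Burns-Simanca metric}
Given a Hermitian norm $|z|$ on $\C^m$, let $\eta_0=\ddbar|z|^2$ be the
flat metric and $\Delta_0$ its Laplacian. We use the scalar flat metric
of Burns (see \cite{LeB88}) and Simanca~\cite{Sim91} in the following
form. There is a smooth function $b$ on $[0,\infty)$ with
\begin{equation}\label{eq:b}
b(0)=1,\qquad b(x)=x^{2-m}+O(x^{1-m})\ \text{ as }x\to\infty,
\end{equation}
where the expansion may be differentiated, such that for each $t>0$
\[ \eta_t=\eta_0+\ddbar\psi_t,\qquad
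d\psi_t=t\,b(|z|^2/t)\,d\log|z|^2, \]
extends to a scalar flat K\"ahler metric on $Bl_0\C^m$.

To check the normalization, take $t=1$, $x=|z|^2$ and $\tau=x+b(x)$. The
eigenvalues of $\eta_1$ are $\tau/x$ and $\tau'$, and if
$x\tau'=\tau^{1-m}q(\tau)$ then the scalar curvature is
$\tau^{1-m}(\tau^m-q)''$. We take $q=\tau^m-(m-1)\tau+m-2$ on $\tau>1$.
Since $q(1)=0$ and $q'(1)=1$, the solutions $\tau(x)$ are smooth at
$x=0$ with $\tau(0)=1$ and $\tau'(0)>0$, so the metric extends. One of
them satisfies $\log(x/\tau)=-\tau^{1-m}+O(\tau^{-m})$ at infinity,
where the right side is a convergent series in $1/\tau$, and this gives
\eqref{eq:b}.

The substitution $z=\lambda w$ turns $\lambda^{-2}\eta_t$ into
$\eta_{t/\lambda^2}$. In particular $\eta_t\geqslant c_1\eta_0$ for some
$c_1\in(0,1]$ independent of $t$. From \eqref{eq:b} we have
$\eta_t-\eta_0=O(t^{m-1}|z|^{2-2m})$ when $|z|^2/t$ is bounded below,
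and each derivative contributes a further factor $|z|^{-1}$.

The next lemma is a form of a result in \cite{AP06}. In its proof we use
that a biharmonic function on $\C^m$ tending to zero at infinity
vanishes, since its Fourier transform is supported at the origin.

\begin{lem}\label{lem:liouville}
Let $t>0$ and suppose that $L_{\eta_t}u=0$ on $Bl_0\C^m$. If
$|\nabla^iu|\leqslant C|z|^{1/2-i}$ for $1\leqslant i\leqslant4$ and
large $|z|$, then $u$ is constant.
\end{lem}
\begin{proof}
Let $\hat u$ be a smooth function on $\C^m$ that equals $u$ outside a
ball. Comparing $L_{\eta_t}$ with $\Delta_0^2$ shows that
$F=\Delta_0^2\hat u$ is $O(|z|^{-2m-3/2})$, and so it is integrable. Let
$K$ be the standard fundamental solution of $\Delta_0^2$. For $i=1,2$
the kernel $\nabla^iK$ is homogeneous of degree $4-2m-i$. Splitting the
convolution at distance $|z|/2$ from $z$, we get
$\nabla^iK*F=O(|z|^{4-2m-i})$. The difference
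$\nabla^i\hat u-\nabla^iK*F$ is biharmonic and tends to zero, so it
vanishes. Hence
\[ |\nabla u|\leqslant C|z|^{3-2m},\qquad
|\nabla^2u|\leqslant C|z|^{2-2m}. \]

Let $A_R=\{R\leqslant|z|\leqslant2R\}$, let $c_R$ be any value of $u$ on
$A_R$, and let $\chi_R$ be a standard cutoff equal to $1$ for
$|z|\leqslant R$ and to $0$ for $|z|\geqslant2R$. The tensor
$\mathcal{D}(\chi_R(u-c_R))-\chi_R\mathcal{D}u$ is supported in $A_R$.
Both it and $\mathcal{D}u$ are $O(R^{2-2m})$ there, so their norms in
$L^2(A_R)$ are $O(R^{2-m})$, which is bounded. Since $\eta_t$ is scalar
flat, \eqref{eq:parts} with $\psi=\chi_R(u-c_R)$ gives
\[ \int\chi_R|\mathcal{D}u|^2\,\eta_t^m\leqslant
C\Vert\mathcal{D}u\Vert_{L^2(A_R)}. \]
The right side is bounded, so $\mathcal{D}u\in L^2$. But then the right
side tends to zero as $R\to\infty$, so $\mathcal{D}u=0$. Thus
$\nabla^{1,0}u$ is a holomorphic vector field on $\C^m\setminus\{0\}$
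decaying at infinity, and it vanishes by the theorems of Hartogs and
Liouville.
\end{proof}

\section{The main argument}\label{sec:main}
We keep the points fixed and move the metric instead. For $v\in B$ put
\[ \omega_v=\Phi_v^*\omega,\qquad \s_v=\Phi_v^*\s,\qquad
\tb_v=\Phi_v^*\tb,\qquad \hb_v=\Phi_v^*\hb. \]
The $\omega_v$ form a compact smooth family of $T$-invariant extremal
metrics in $[\omega]$. Since $\Phi_v$ commutes with $T$, the space
$\tb_v$ consists of the $\omega_v$-potentials of elements of
$\mathfrak{t}$, and $\hb_v$ is the $T$-invariant kernel of
$\mathcal{L}_{\omega_v}$. The objects defined from now on depend on $v$,
though we do not always show this. All constants will be independent of
$v\in B$ and of small $\epsilon$.

Let $M^\circ=M\setminus\{p_1,\ldots,p_n\}$, which we also regard as a
subset of $\Mt$, and pull back functions from $M$ to $\Mt$ without
changing notation. For a function $\phi$ on $M^\circ$ let $\Pi\phi$ and
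$\Pi_0\phi$ be its orthogonal projections to $\hb_v$ and $\tb_v$ with
respect to the measure $\omega_v^m$. For $f\in\tb_v$ let
$Y_f=\frac12\nabla_{\omega_v}f$. This holomorphic vector field vanishes
at the $p_j$, so it lifts to $\Mt$.

Fix holomorphic coordinates $z$ centered at each $p_j$ in which $T$ acts
linearly~\cite{BM48}, and let $|z|$ be the Hermitian norm for which
$\eta_0=\omega_v$ at $p_j$. It is $T$-invariant. Fix $r_0>0$ so small
that, for all $v$, the balls $\{|z|\leqslant3r_0\}$ lie in the charts,
are disjoint, and satisfy
$\omega_v-\eta_0\geqslant-\frac12c_1\eta_0$. Fix a smooth function
$\chi$ equal to $1$ on $[0,r_0]$ and to $0$ on $[2r_0,\infty)$.

Let $t_j=a_j\epsilon^2$. Define $\Psi_\epsilon$ on $M^\circ$ to be zero
outside the balls $\{|z|\leqslant2r_0\}$, and near $p_j$ to be the
radial function with
\[ d\Psi_\epsilon=\chi(|z|)\,d\psi_{t_j}. \]
Our approximate solution is
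\[ \wt=\omega_v+\ddbar\Psi_\epsilon. \]
It equals $\eta_{t_j}+(\omega_v-\eta_0)$ for $|z|\leqslant r_0$, and it
is $\omega_v+O(\epsilon^{2m-2})$ elsewhere. So for small $\epsilon$ it
extends to a $T$-invariant K\"ahler metric on $\Mt$. Near $E_j$ the
function $\Psi_\epsilon-t_j\log|z|^2$ is smooth, so by the
Poincar\'e-Lelong formula
\begin{equation}\label{eq:class}
[\wt]=\pi^*[\omega]-2\pi\epsilon^2\sum_j a_j[E_j].
\end{equation}

The analytic part of the proof is contained in the following statement.

\begin{prop}\label{prop:gluing}
For all small $\epsilon$ and all $v\in B$ there is a smooth
$T$-invariant function $\phi=\phi_{\epsilon,v}$ on $\Mt$ such that
$\wt+\ddbar\phi$ is K\"ahler and
\begin{equation}\label{eq:main}
\s(\wt+\ddbar\phi)=\s_v+\Pi\phi
+Y_{\s_v+\Pi_0\phi}(\Psi_\epsilon+\phi).
\end{equation}
For fixed $\epsilon$ the map
$v\mapsto\phi_{\epsilon,v}\in C^0(\Mt)$ is continuous. Moreover there is
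a constant $c_m>0$ such that for each $h\in\hb$ we have, uniformly in
$v$,
\begin{equation}\label{eq:limit}
\lim_{\epsilon\to0}\,\epsilon^{2-2m}\int_M\phi_{\epsilon,v}\,
(\Phi_v^*h)\,\omega_v^m=-c_m\sum_j a_j^{m-1}h(\Phi_v(p_j)).
\end{equation}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Define $\Theta_\epsilon:B\to V^*$ by
\[ \langle\Theta_\epsilon(v),h\rangle=-c_m^{-1}\epsilon^{2-2m}
\int_M\phi_{\epsilon,v}\,(\Phi_v^*h)\,\omega_v^m. \]
By Propositions~\ref{prop:gluing} and~\ref{prop:deform}, for each small
$\epsilon$ there is a $v$ with $\Theta_\epsilon(v)=0$. Then
$\phi=\phi_{\epsilon,v}$ is orthogonal to $\Phi_v^*V$, so
$\Pi\phi=\Pi_0\phi$, and $f=\s_v+\Pi\phi$ lies in $\tb_v$. On $M^\circ$,
Equation~\eqref{eq:main} now says that the metric
$\omega_v+\ddbar(\Psi_\epsilon+\phi)$ has scalar curvature
$f+Y_f(\Psi_\epsilon+\phi)$. By \eqref{eq:gradient} the gradient of this
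function is the holomorphic field $2Y_f$. Since $M^\circ$ is dense,
$\wt+\ddbar\phi$ is extremal on $\Mt$. Its class is \eqref{eq:class},
and it remains to replace $\epsilon$ by $\epsilon/\sqrt{2\pi}$.
\end{proof}

\section{The gluing argument}\label{sec:gluing}
This section contains the proof of Proposition~\ref{prop:gluing}.

\subsection{Weighted norms}
On $\Mt$ define
$r=\epsilon+\mathrm{dist}_\omega(\pi(\cdot),\{p_1,\ldots,p_n\})$. The
form $\omega_v-\eta_0$ is smooth near $p_j$ and vanishes there. So on
$\{|z|\leqslant r_0\}$ the substitution $z=\lambda w$ gives
\begin{equation}\label{eq:rescale}
\lambda^{-2}\wt=\eta_{t_j/\lambda^2}+O(\lambda),
\end{equation}
where the error is bounded by a multiple of $\lambda$ in every $C^k$
norm on bounded sets of $w$. Apply this with $\lambda=\epsilon$ on
$\{|w|\leqslant2\}\subset Bl_0\C^m$, and with $\lambda\geqslant\epsilon$
on $\{\frac12\leqslant|w|\leqslant2\}$, and recall that $\wt\to\omega_v$
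away from the points. It follows that $\wt$ has bounded geometry at
scale $r$. That is, for a fixed small $c>0$, the ball $B_x$ of radius
$c\,r(x)$ about any point $x$ lies, together with its double, in a
holomorphic chart where $r(x)^{-2}\wt$ is uniformly positive and has all
derivatives bounded, and where $r$ is comparable to $r(x)$.

Fix $\alpha\in(0,1)$. For a tensor $u$ on $\Mt$ define
\[ \Vert u\Vert_{k,\beta}=\sup_x\,r(x)^{-\beta}\Big(\sum_{i\leqslant k}
r(x)^i\sup_{B_x}|\nabla^iu|+r(x)^{k+\alpha}[\nabla^ku]_{\alpha,B_x}\Big).
\]
By \eqref{eq:rescale} the metrics $\wt$ for different $v$ give uniformly
equivalent norms, and we use the one with $v=0$. From now on
$u=O(r^\beta)$ means that $\Vert u\Vert_{k,\beta}$ is uniformly bounded
for each $k$. For example fixed smooth functions on $M$ are $O(1)$, and
for $f$ in a bounded subset of $\tb_v$ we have $Y_f=O(r)$, since $Y_f$
is linear in the coordinates $z$.

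\begin{lem}\label{lem:error}
For $f$ in a bounded subset of $\tb_v$ the function $Y_f\Psi_\epsilon$
is smooth on $\Mt$, and
\[ Y_f\Psi_\epsilon=O(\epsilon^{2m-2}r^{4-2m}),\qquad
\s(\wt)-\s_v=O(\epsilon^{2m-2}r^{1-2m}). \]
\end{lem}
\begin{proof}
Near $p_j$ we have
$Y_f\Psi_\epsilon=\chi\,t_j\,b(|z|^2/t_j)\,Y_f(\log|z|^2)$. The last
factor is a smooth function on $\mathbf{P}^{m-1}$ because $Y_f$ is
linear, so the first estimate follows from \eqref{eq:b}.

The second estimate is clear outside the balls $\{|z|\leqslant r_0\}$.
For $|z|\leqslant\epsilon$ it says that $\s(\wt)=O(\epsilon^{-1})$,
which follows from \eqref{eq:rescale} with $\lambda=\epsilon$, as
$\eta_t$ is scalar flat. For $\epsilon\leqslant|z|\leqslant r_0$ let
\[ A=\omega_v-\eta_0=O(r),\qquad
A'=\eta_{t_j}-\eta_0=O(\epsilon^{2m-2}r^{2-2m}), \]
and $S(\sigma,\tau)=\s(\eta_0+\sigma A+\tau A')$ for
$\sigma,\tau\in[0,1]$. These metrics are uniformly equivalent to
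$\eta_0$ by the choice of $r_0$. Since $S(0,0)=S(0,1)=0$,
\[ \s(\wt)-\s_v=S(1,1)-S(1,0)
=\int_0^1\!\!\int_0^1\partial_\sigma\partial_\tau S\,d\sigma\,d\tau. \]
The scalar curvature is a smooth function of the $2$-jet of the metric,
and it scales like length$^{-2}$. The integrand is bilinear in $A$ and
$A'$, so it is $O(r^{-2}\cdot r\cdot\epsilon^{2m-2}r^{2-2m})$.
\end{proof}

We now fix a point $x_0\in M^\circ$, and set
\[ \delta=\tfrac92-2m,\qquad
\Vert\phi\Vert=|\phi(x_0)|+\Vert d\phi\Vert_{3,\delta-1}. \]
For each $\epsilon$ this is a complete norm on $C^{4,\alpha}(\Mt)$. Any
point $x$ can be joined to $x_0$ by a path of bounded length on which
$r\geqslant C^{-1}r(x)$. Since $\delta<1$, integrating $d\phi$ gives
$|\phi|\leqslant C\Vert\phi\Vert r^{\delta-1}$. In particular
\begin{equation}\label{eq:integrable}
|\nabla^i\phi|\leqslant C\Vert\phi\Vert\,r^{1/2-2m}
\qquad\text{for }0\leqslant i\leqslant4.
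\end{equation}
The point of the choice of $\delta$ is that the right side is bounded by
a fixed integrable function on $M$. One consequence is that $\Pi\phi$
and $\Pi_0\phi$ are bounded by $C\Vert\phi\Vert$. Another is the
following.

\begin{lem}\label{lem:compact}
Suppose that $\epsilon_k\to0$ and that the norms $\Vert\phi_k\Vert$,
taken with $\epsilon=\epsilon_k$, are bounded. Then a subsequence of the
$\phi_k$ converges in $C^4_{loc}(M^\circ)$ and in $L^1(M)$ to a function
$u\in W^{4,1}(M)$.
\end{lem}
\begin{proof}
Convergence follows from the Arzel\`a-Ascoli theorem and dominated
convergence. By \eqref{eq:integrable} the derivatives of $u$ up to order
four, computed on $M^\circ$, are integrable. They are then the weak
derivatives of $u$ on $M$, because almost every line parallel to a
coordinate axis misses $p_j$.
\end{proof}

\subsection{The linearized operator}
Up to sign and a small term, the linearization of \eqref{eq:main} is
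\[ P_\epsilon\phi=L_{\wt}\phi+Y_{\s_v}\phi+\Pi\phi. \]

\begin{prop}\label{prop:inverse}
For small $\epsilon$ the operator
$P_\epsilon:C^{4,\alpha}(\Mt)^T\to C^{0,\alpha}(\Mt)^T$ is invertible,
and $\Vert\phi\Vert\leqslant C\Vert P_\epsilon\phi\Vert_{0,\delta-4}$.
\end{prop}
\begin{proof}
The operator is a compact perturbation of the isomorphism $\Delta^2+1$,
so it is enough to prove the estimate. If it fails, there are
$\epsilon_k\to0$, $v_k\to v$ and $T$-invariant $\phi_k$ with
$\Vert\phi_k\Vert=1$ and
$\Vert P_{\epsilon_k}\phi_k\Vert_{0,\delta-4}\to0$. We pass to
subsequences freely.

Let $u$ be the limit given by Lemma~\ref{lem:compact}. It satisfies
$\mathcal{L}_{\omega_v}u+\Pi u=0$ on $M^\circ$. As $u\in W^{4,1}$, this
holds weakly on $M$, and so $u$ is smooth. Pairing with $u$ and using
\eqref{eq:parts} gives $\mathcal{D}u=0$ and $\Pi u=0$. Since $u$ is
$T$-invariant, the first equation says that $u\in\hb_v$, and then the
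second gives $u=0$. Thus $\Pi\phi_k\to0$, and $\phi_k\to0$ in
$C^4_{loc}(M^\circ)$.

The Schauder estimate applied to $\phi-\phi(x)$ on the double of each
$B_x$ gives
\[ \Vert d\phi\Vert_{3,\delta-1}\leqslant
C\Big(\Vert P_\epsilon\phi-\Pi\phi\Vert_{0,\delta-4}
+\sup r^{1-\delta}|d\phi|\Big). \]
Hence there are points $x_k$ at which $r^{1-\delta}|d\phi_k|$ is bounded
away from zero. By the previous paragraph $\lambda_k=r(x_k)\to0$, and we
can assume that $\pi(x_k)\to p_j$ and
$a_j\epsilon_k^2/\lambda_k^2\to t\geqslant0$. Substitute
$z=\lambda_kw$ and let
\[ u_k=\lambda_k^{-\delta}\big(\phi_k-\phi_k(x_k)\big). \]
By \eqref{eq:rescale} the rescaled metrics converge smoothly to $\eta_t$
on compact subsets of $Bl_0\C^m$ if $t>0$, and of $\C^m\setminus\{0\}$
if $t=0$. In both cases the $x_k$ stay in a compact subset. So the $u_k$
converge in $C^4_{loc}$ to a nonconstant function $u_\infty$ with
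\[ L_{\eta_t}u_\infty=0,\qquad
|\nabla^iu_\infty|\leqslant C(\sqrt t+|w|)^{\delta-i}\quad
(1\leqslant i\leqslant4). \]
Here the terms $Y_{\s_v}\phi_k$ and $\Pi\phi_k$ disappear because they
are multiplied by $\lambda_k^{4-\delta}$.

If $t>0$ this contradicts Lemma~\ref{lem:liouville}, since
$\delta\leqslant\frac12$. If $t=0$, then
$u_\infty\in W^{4,1}_{loc}(\C^m)$ as in Lemma~\ref{lem:compact}, so
$u_\infty$ is biharmonic on all of $\C^m$. Its first derivatives are
biharmonic and tend to zero at infinity, so they vanish. This is again a
contradiction.
\end{proof}

\subsection{The nonlinear equation}
Equation~\eqref{eq:main} is equivalent to
$\phi=P_\epsilon^{-1}(F_\epsilon+N(\phi))$, where
\[ F_\epsilon=\s(\wt)-\s_v-Y_{\s_v}\Psi_\epsilon,\qquad
N(\phi)=Q_{\wt}(\phi)-Y_{\Pi_0\phi}(\Psi_\epsilon+\phi). \]
Since $\delta-4=\frac12-2m$, Lemma~\ref{lem:error} and
Proposition~\ref{prop:inverse} give
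$\Vert P_\epsilon^{-1}F_\epsilon\Vert\leqslant C_0\epsilon^{2m-2}$ for
some $C_0$. Consider the ball
\[ \mathcal{B}=\{\phi\in C^{4,\alpha}(\Mt)^T\,:\,
\Vert\phi\Vert\leqslant2C_0\epsilon^{2m-2}\}. \]
As $r\geqslant\epsilon$, every $\phi\in\mathcal{B}$ satisfies
\[ \Vert\ddbar\phi\Vert_{2,0}\leqslant
C\epsilon^{\delta-2}\Vert\phi\Vert\leqslant C\epsilon^{1/2}, \]
and in particular $\wt+\ddbar\phi$ is positive. The derivative of
$Q_{\wt}$ at $\phi$ is $L_{\wt}-L_{\wt+\ddbar\phi}$. Now $L_\Omega\psi$
is a linear expression in the $2$-jet of $\ddbar\psi$, with coefficients
depending smoothly on the $2$-jet of $\Omega$. Working on each rescaled
ball $B_x$, we obtain for $\phi,\phi'\in\mathcal{B}$
\[ \Vert Q_{\wt}(\phi)-Q_{\wt}(\phi')\Vert_{0,\delta-4}\leqslant
C\epsilon^{1/2}\Vert\phi-\phi'\Vert. \]
For the other term in $N$, Lemma~\ref{lem:error} and the bound
$Y_f=O(r)$ give
\[ \Vert Y_{\Pi_0\phi}\Psi_\epsilon\Vert_{0,\delta-4}\leqslant
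C\epsilon^{2m-2}\Vert\phi\Vert,\qquad
\Vert Y_{\Pi_0\phi}\phi'\Vert_{0,\delta-4}\leqslant
C\Vert\phi\Vert\,\Vert\phi'\Vert. \]
Therefore $P_\epsilon^{-1}N$ is Lipschitz on $\mathcal{B}$ with constant
$C\epsilon^{1/2}$, and $N(0)=0$. For small $\epsilon$ the map
$\phi\mapsto P_\epsilon^{-1}(F_\epsilon+N(\phi))$ is then a contraction
of $\mathcal{B}$ with constant $\frac12$. Its fixed point
$\phi_{\epsilon,v}$ solves \eqref{eq:main}, and it is smooth by elliptic
regularity. The ball $\mathcal{B}$ does not depend on $v$, and for fixed
$\epsilon$ the contraction depends continuously on $v$, so the fixed
point does as well.

\subsection{The obstruction}
It remains to prove \eqref{eq:limit}. Its right side is continuous on
the compact set $B$, so it is enough to show that any sequence
$\epsilon_k\to0$, $v_k\to v$ has a subsequence along which the left side
converges to the value of the right side at $v$.

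Since $\phi_{\epsilon,v}\in\mathcal{B}$, Lemma~\ref{lem:compact} lets us
assume that
$\epsilon_k^{2-2m}\phi_{\epsilon_k,v_k}\to u\in W^{4,1}(M)$. By
\eqref{eq:b} we also have
$\epsilon_k^{2-2m}\Psi_{\epsilon_k}\to\Gamma$ smoothly on compact
subsets of $M^\circ$, where $\Gamma$ is supported in the coordinate
balls and near $p_j$
\[ d\Gamma=a_j^{m-1}\chi(|z|)\,|z|^{4-2m}\,d\log|z|^2. \]
On a compact subset of $M^\circ$ the function $\Psi_\epsilon+\phi$ is
bounded in $C^4$ by $C\epsilon^{2m-2}$. Expanding \eqref{eq:main} about
$\omega_v$, we find that
$|\mathcal{L}_{\omega_v}(\Psi_\epsilon+\phi)+\Pi\phi|\leqslant
C\epsilon^{4m-4}$ there. In the limit
\begin{equation}\label{eq:green}
\mathcal{L}_{\omega_v}(\Gamma+u)=-\Pi u\qquad\text{on }M^\circ.
\end{equation}

We now compute the left side as a distribution on $M$. The term
$\mathcal{L}_{\omega_v}u$ is an integrable function. Near $p_j$ we have
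$\Delta_0\Gamma=a_j^{m-1}|z|^{2-2m}$, and so
\[ \Delta_0^2\Gamma=-c_ma_j^{m-1}\delta_{p_j}, \]
where $c_m>0$ depends only on $m$. Here $\delta_{p_j}$ is the Dirac mass
with respect to $\eta_0^m$, or equivalently $\omega_v^m$, as these agree
at $p_j$. The operator $\mathcal{L}_{\omega_v}-\Delta_0^2$ has smooth
coefficients, and those of order four vanish at $p_j$. We have
$\Gamma\in W^{3,1}$, and $g\Gamma\in W^{4,1}$ near $p_j$ for any smooth
$g$ vanishing at $p_j$. By the Leibniz rule the distribution
$(\mathcal{L}_{\omega_v}-\Delta_0^2)\Gamma$ is thus an integrable
function. So \eqref{eq:green} extends to $M$ as
\[ \mathcal{L}_{\omega_v}(\Gamma+u)
=-\Pi u-c_m\sum_j a_j^{m-1}\delta_{p_j}. \]
Pair this with $\Phi_v^*h\in\hb_v$, which lies in the kernel of the
symmetric operator $\mathcal{L}_{\omega_v}$. The result is
\[ \int_M u\,(\Phi_v^*h)\,\omega_v^m
=-c_m\sum_j a_j^{m-1}h(\Phi_v(p_j)). \]
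The convergence to $u$ holds in $L^1$, so this proves \eqref{eq:limit},
and with it Proposition~\ref{prop:gluing}. \qed

\end{document}
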